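# Optimal modelling error of hybrid dimensional Darcy flows in fracture networks with arbitrary permeabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hybrid dimensional models replace thin fractures by surfaces. We estimate the distance between their solution and the Darcy flow in the actual medium, for three-dimensional networks of intersecting planar fractures with widths of order $\varepsilon$. Each fracture has its own permeability, which may be arbitrarily large or small, so that drains and barriers may cross. The pressure error is $O(1/|\log\varepsilon|)$, uniformly in these permeabilities and in the quadrature parameter $\xi\in[\frac12,1]$. This rate is attained, and no reduced model that ignores the permeability inside the intersections can improve on it. The rate becomes a power of $\varepsilon$ if the barriers meet neither other fractures nor the boundary. The estimate covers anisotropic fractures and quantifies the usual criterion for pressure continuity at intersections.

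**Keywords:** Darcy flow, discrete fracture networks, modelling error, high contrast.

## 1 Introduction

This paper concerns the accuracy of the reduced models used to compute Darcy flows in fractured rock. In these hybrid dimensional models, a fracture is a surface which carries a tangential flow and exchanges fluid with the matrix on each side. We study the family of [12] and [1], indexed by a parameter $\xi\in[\frac12,1]$, which is meant to describe both drains and barriers.

Brenner, Hennicker, Masson and Samier [2] formulated this model on general three-dimensional networks and proved that gradient schemes converge to its solution. They take the fracture pressure to be continuous at intersections, on the basis of a scaling criterion: the permeability of an intersection divided by its width should dominate the permeability of each fracture divided by its length. Other intersection conditions are proposed in [8].

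The convergence of a scheme leaves open how far the reduced solution is from the true flow. For one fracture whose permeability is a power of its width, the limit problems were identified in [14], [15] and, in a general geometry, in [11]. Error estimates for one fracture are given in [3] and [9]. Estimates that are uniform in the permeability are more delicate, because the limit depends on the contrast. In two dimensions they were obtained by Dapogny and Vogelius [6] for a closed curve and by Charnley and Vogelius [4] for an open curve. Concerning junctions, [5] treats the Neumann spectrum of thin branching surfaces without corners and without a surrounding medium, and [13] treats reactive transport around one branched fracture. To our knowledge, no error estimate uniform in the permeabilities is available for networks.

Our main goal is to prove such an estimate, with the optimal rate, for the model of [2]. Suppose for instance that the fractures are isotropic, that each intersection takes the largest permeability of the fractures forming it, and that no matrix block is sealed off from the boundary. Then the true pressure $u^\varepsilon$ and the reduced pressure $u_\xi$ generated by a source $f$ satisfy
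$$
\|u^\varepsilon-u_\xi\|_{L^2(\text{matrix})}\le \frac{C}{|\log\varepsilon|}\,\|f\|_{L^2},
$$
where $C$ depends neither on the fracture permeabilities nor on $\xi$. The velocity is controlled as well. The logarithm cannot be removed. It comes from the leakage through a barrier along the line where another fracture crosses it.

The proof uses no regularity of the solutions, and the matrix permeability is merely measurable. We modify each solution so that it becomes Lipschitz near the edges of the network, and then transfer it to the other model at almost no cost in energy. The first step averages many local modifications, in the spirit of De Giorgi's slicing method. Each is a Clément type interpolant whose nodal values come from the most conductive nearby fracture, an idea borrowed from the treatment of quasi-monotone coefficients in [7]. We also use Widman's hole filling argument [17].

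Section 2 introduces the geometry and the two models. Section 3 constructs the comparison functions and proves the error estimate, Theorem 3.1. Section 4 shows that the rate is optimal.

## 2 Darcy Flow Models in Fractured Porous Media

### 2.1 Geometry and Function Spaces

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz polyhedron. The network $\Gamma=F_1\cup\dots\cup F_n$ consists of compact convex planar polygons whose relative interiors lie in $\Omega$. They may cross, abut, or end in the matrix or on $\partial\Omega$. We assume throughout:

**(G)** For $i\ne j$, the set $F_i\cap F_j$ is empty or a segment of positive length. Each $F_i\cap\partial\Omega$ is a finite, possibly empty, union of segments of positive length.

Any number of fractures may meet at a point or along a line. The *skeleton* $\Sigma$ is the union of the relative boundaries $\partial F_i$ and of the intersections $F_i\cap F_j$, $i\neq j$. We set $\rho(x)=\operatorname{dist}(x,\Sigma)$ and $N_r=\{\rho<r\}$. Near $F_i$ we write $x=(y,z)$, with $y$ in the plane of $F_i$ and $z$ the normal coordinate.

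By Hoffman's bound [10], the distance to a nonempty intersection of given convex polyhedra is at most a constant times the largest distance to them. This gives the following facts for small $r$.

- **(G1)** If $B(x,r)$ meets $F_i$ and another fracture $F_j$ (resp. $\partial\Omega$), then $B(x,Cr)$ contains a segment of length $r$ of $F_i\cap F_j$ (resp. $F_i\cap\partial\Omega$).
- **(G2)** There is $\kappa_0>0$ such that, for $y\in F_i$, the ball $B(y,\kappa_0\rho(y))$ lies in $\Omega$ and meets no other fracture.
- **(G3)** There is a finite set of vertices such that, if $p\in\Sigma$ is at distance at least $Cr$ from them, every fracture meeting $B(p,22r)$ contains $p$.

The fracture $F_i$ has width $2\varepsilon_i$, where $\varepsilon_i=a_i\varepsilon$ and $a_i\in(0,1]$ is fixed. We set
$$
F_i^\varepsilon=\{x\in\Omega:\operatorname{dist}(x,F_i)<\varepsilon_i\},\qquad \Gamma_\varepsilon=\bigcup_iF_i^\varepsilon,\qquad \Omega_\varepsilon=\Omega\setminus\Gamma_\varepsilon .
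$$
By (G2), we can fix $K_0\ge2$ such that each slab
$$
S_i=F_i^\flat\times(-\varepsilon_i,\varepsilon_i),\qquad F_i^\flat=\{y\in F_i:\rho(y)\ge K_0\varepsilon\},
$$
lies in $\Omega$ and meets no other $F_j^\varepsilon$. The remainder $Z=\Gamma_\varepsilon\setminus\bigcup_iS_i$ is the *junction zone*. It is contained in $N_{(K_0+1)\varepsilon}$.

As in [2], $V^0$ is the space of pairs $v=(v_m,v_f)$ with the following properties. The function $v_m\in H^1(\Omega\setminus\Gamma)$ vanishes on $\partial\Omega$. The function $v_f$ belongs to $H^1(F_i)$ for each $i$, has matching traces on the intersections, and vanishes on $\Gamma\cap\partial\Omega$. The two traces of $v_m$ on $F_i$ are denoted by $v^\pm$, the surface measure by $d\tau$, and the tangential gradient by $\nabla_\tau$. Functions on $\Omega$ are extended by zero to $\mathbb R^3$.

### 2.2 Single Phase Darcy Flow Models

#### 2.2.1 Equi-dimensional model

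The matrix permeability $\Lambda_m$ is a measurable, symmetric, bounded and uniformly positive definite tensor on $\Omega$. The fracture $F_i$ has a constant symmetric positive definite tangential permeability $\Lambda_i$ and a constant normal permeability $\lambda_i>0$.

The permeability $A$ of the medium equals $\Lambda_m$ in $\Omega_\varepsilon$ and $\operatorname{diag}(\Lambda_i,\lambda_i)$ in $S_i$. In $Z$ it is a measurable, symmetric, bounded and uniformly positive definite tensor. Given $f\in L^2(\Omega)$ vanishing on $\Gamma_\varepsilon$, the pressure $u^\varepsilon$ minimizes over $H_0^1(\Omega)$ the functional
$$
J^\varepsilon(v)=E^\varepsilon(v)-2\int_\Omega fv,\qquad E^\varepsilon(v)=\|\nabla v\|_A^2:=\int_\Omega A\nabla v\cdot\nabla v .
$$

#### 2.2.2 Hybrid dimensional model

Let $T_i=\lambda_i/\varepsilon_i$ be the half normal transmissibility. The reduced pressure $u_\xi=(u_{\xi,m},u_{\xi,f})$ minimizes $J_\xi(v)=E_\xi(v)-2\int_\Omega fv_m$ over $V^0$, where
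$$
\begin{aligned}
E_\xi(v)={}&\int_{\Omega\setminus\Gamma}\Lambda_m\nabla v_m\cdot\nabla v_m+\sum_i\int_{F_i}2\varepsilon_i\,\Lambda_i\nabla_\tau v_f\cdot\nabla_\tau v_f\,d\tau\\
&+\sum_i\int_{F_i}\frac{T_i}{2}\Big((v^+-v^-)^2+\frac{(v^++v^--2v_f)^2}{2\xi-1}\Big)d\tau .
\end{aligned}
$$
For $\xi>\frac12$, the Euler–Lagrange equation is the weak formulation of [2]. For $\xi=\frac12$, the last fraction is replaced by the constraint $v^++v^-=2v_f$. For $\xi=1$, the exchange term is $T_i\sum_\pm(v^\pm-v_f)^2$. We have $E_1(v)\le E_\xi(v)$, with equality if $v^++v^-=2v_f$.

Both problems are well posed by the Lax–Milgram theorem. In both, the minimizer $u$ satisfies
$$
J(v)-J(u)=E(v-u),\qquad -J(u)=E(u)=\int_\Omega fu. \tag{2.1}
$$

To compare velocities, we reconstruct a three-dimensional gradient from $v\in V^0$:
$$
\mathcal Gv=\begin{cases}\nabla v_m&\text{in }\Omega_\varepsilon,\\ \big(\nabla_\tau v_f,\ \pm(v^\pm-v_f)/\varepsilon_i\big)&\text{in }S_i\cap\{\pm z>0\},\\ 0&\text{in }Z.\end{cases}
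$$
By construction, $\|\mathcal Gv\|_A^2\le E_1(v)$.

### 2.3 Assumptions on the Permeabilities

Let $k_i$ be the smallest eigenvalue of $\Lambda_i$, and let $\alpha_i=\varepsilon k_i$. For $x\in Z$, put $\alpha(x)=\max\{\alpha_i:x\in F_i^\varepsilon\}$. We fix a constant $C_*\geq1$ and assume throughout that, for some $\mu\ge\varepsilon$,
$$
\Lambda_i\le C_*k_i,\qquad (\varepsilon/\mu)^2k_i\le\lambda_i\le C_*k_i, \tag{H1}
$$
$$
\frac{\alpha(x)}{\mu}-1\le A(x)\le\frac{\mu}{\varepsilon^2}\big(1+\alpha(x)\big)\quad\text{in }Z. \tag{H2}
$$
The inequalities are those between symmetric matrices. The numbers $k_i\in(0,\infty)$ are unrestricted. From (H1) we obtain
$$
\alpha_i\le\mu^2T_i,\qquad \varepsilon^2T_i\le C\alpha_i. \tag{2.2}
$$

**Remark 2.1.** If the fractures are isotropic and $A(x)=\max\{k_i:x\in F_i^\varepsilon\}$ in $Z$, one can take $\mu=\varepsilon$. In general $\mu$ is an effective width. The lower bound in (H2) is the criterion of [2] for pressure continuity, with $1/\mu$ as the ratio of the two quantities compared there. It is void where $\alpha(x)\le\mu$. The upper bound prevents the intersections from acting as pipes.

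Two further conditions will be used only where stated.

**(H3)** For a fixed $c_*>0$, each fracture either satisfies $A\ge c_*$ in $F_i^\varepsilon$, or is *isolated*, that is, disjoint from the other fractures and from $\partial\Omega$.

**(H4)** For a fixed $T_*>0$, each component of $\Omega\setminus\Gamma$ can be joined to the exterior of $\Omega$ by a path which avoids $\Sigma$ and crosses only fractures with $T_i\ge T_*$.

If the network encloses no matrix block, (H4) holds for all permeabilities.

We write $a\lesssim b$ for $a\le Cb$. Constants may depend on $\Omega$, $\Gamma$, the $a_i$, $K_0$, $C_*$, the bounds on $\Lambda_m$, and on $c_*$, $T_*$ when these are used. They never depend otherwise on $\varepsilon$, $\mu$, $\xi$, $f$, $\Lambda_i$, $\lambda_i$ or $A|_Z$. We always suppose $\mu\le\mu_0$, for a small constant $\mu_0$ of this kind. Finally, we set
$$
\delta=\frac1{|\log\mu|}\ \text{ in general},\qquad \delta=\mu^\gamma\ \text{ under (H3)},
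$$
where $\gamma\in(0,\frac18]$ is a constant which will be decreased finitely many times.

## 3 Comparison of the Two Models

Let $M$ be the largest of the $L^\infty$ norms of $u^\varepsilon$, $u_{1,m}$ and $u_{1,f}$, and let
$$
\mathcal N=M^2+M\|f\|_{L^2(\Omega)}.
$$
We shall see in Corollary 3.1 that $M\lesssim\|f\|_{L^2}$ under (H4). Taking $T_*=\min_iT_i$ there shows that $M$ is always finite.

In Sections 3.1 and 3.2, $u$ is either $u^\varepsilon$ (the *thick case*) or $u_1$ (the *thin case*), and $E$, $J$ are the corresponding functionals. We denote by $e$ the measure whose density is the integrand of $E(u)$. By (2.1), its total mass is $\lesssim\mathcal N$.

On $F_i$, we let $\bar u_i$ be the mean of $u(y,\cdot)$ over $(-\varepsilon_i,\varepsilon_i)$ in the thick case, and $u_f$ in the thin case. We also use the measures
$$
\sigma^\varepsilon=|A|\,dx,\qquad \sigma_1=dx+\sum_i\alpha_i\,d\tau|_{F_i},\qquad \sigma=\sigma^\varepsilon+\sigma_1 .
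$$
The measure $\sigma_u$ is $\sigma^\varepsilon$ in the thick case and $\sigma_1$ in the thin case. In the latter, $u$ means $u_m$ in volume integrals and $u_f$ in surface integrals.

We first record a form of the hole filling argument.

**Lemma 3.1.** *Let $\nu$ be a finite measure on $[0,\infty)$ and $g(s)=\nu([0,s))$. Suppose that, for some $K\ge1$ and $\beta\ge0$,*
$$
g(s)\le K\int_{[0,Ks)}(x/s)^{1/2}\,d\nu(x)+\beta\qquad\text{for }0<s_1\le s\le s_2 .
$$
*Then $g(s_1)\le C\big((s_1/s_2)^{\gamma'}g(\infty)+\beta\big)$, where $C,\gamma'>0$ depend only on $K$.*

**Proof.** Splitting the integral at $hs$, with $h=(2K)^{-2}$, gives
$$
g(hs)\le\tfrac12g(hs)+K^{3/2}\big(g(Ks)-g(hs)\big)+\beta .
$$
Hence $g(hs)\le\theta g(Ks)+\beta$ with $\theta=K^{3/2}/(K^{3/2}+\frac12)<1$. Iterating proves the claim. ∎

### 3.1 Interpolation near the Skeleton

Let $\mu^{1/2}\le r\le\mu^{1/4}$. A fracture is called *conductive at scale $r$* if $\alpha_i\ge r$. A set is called *near* $p\in\Sigma$ if it meets $B(p,22r)$.

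Fix $C_0\ge23$ so large that the segments given by (G1) for sets near $p$ lie in $B(p,C_0r)$, and let $C_1=4C_0$. We define the weighted energies
$$
Y_p=\int_{B(p,C_1r)}\Big(\frac{\rho+\mu}{r}\Big)^{1/2}de,\qquad Y(r)=\int_{N_{C_1r}}\Big(\frac{\rho+\mu}{r}\Big)^{1/2}de .
$$
The weight will make $Y(r)$ summable over dyadic scales. For $F_i$ near $p$, let $D_i=F_i\cap B(p,C_0r)$, and let $\langle u\rangle_i$ be the mean of $\bar u_i$ over $D_i$.

**Lemma 3.2.** *Let $F_i$ be conductive at scale $r$ and near $p$. Then:*

*(a) $\alpha_i\int_{D_i}(\bar u_i-\langle u\rangle_i)^2\,d\tau\lesssim r^2Y_p$;*

*(b) $\alpha_i(\langle u\rangle_i-\langle u\rangle_j)^2\lesssim Y_p$ if $F_j$ is near $p$ and $\alpha_j\ge\alpha_i$;*

*(c) $\alpha_i\langle u\rangle_i^2\lesssim Y_p$ if $\partial\Omega$ is near $p$.*

**Proof.** The convex set $D_i$ has diameter $\lesssim r$ and area $\gtrsim r^2$. The scaled Poincaré, Sobolev and trace inequalities therefore hold on it with uniform constants. Put $Z_i=Z\cap F_i^\varepsilon\cap B(p,C_1r)$ and
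$$
g_i=\int_{D_i}|\nabla_\tau\bar u_i|\,d\tau+\frac1\varepsilon\int_{Z_i}|\nabla u|\,dx,
$$
omitting the last term in the thin case. We claim that
$$
\alpha_ig_i^2\lesssim r^2Y_p. \tag{3.1}
$$
Since $\int_{D_i}(\rho/r)^{-1/2}d\tau\lesssim r^2$, the Cauchy–Schwarz inequality proves (3.1) in the thin case. In the thick case it bounds the contribution of $D_i\cap F_i^\flat$, and the contribution of $D_i\setminus F_i^\flat$ is dominated by the last term of $g_i$. For that term, $|Z_i|\lesssim\varepsilon^2r$. Moreover $A\ge\alpha_i/(2\mu)$ in $Z_i$, by (H2) and $\alpha_i\ge r\ge2\mu$. Thus
$$
\frac{\alpha_i}{\varepsilon^2}\Big(\int_{Z_i}|\nabla u|\Big)^2\lesssim\mu r\,e(Z_i)\lesssim r^2Y_p ,
$$
which completes the proof of (3.1).

The embedding $W^{1,1}\subset L^2$ in two dimensions gives $\|\bar u_i-\langle u\rangle_i\|_{L^2(D_i)}\lesssim g_i$, hence (a).

For (b) with $j\ne i$, take a segment $\ell\subset D_i\cap D_j$ of length $r$. The $W^{1,1}$ trace inequality gives $\int_\ell|\bar u_i-\langle u\rangle_i|\lesssim g_i$, and likewise for $j$. In the thin case, $\bar u_i=\bar u_j$ on $\ell$. In the thick case, consider the cylinders of radii $\varepsilon_i$ and $\varepsilon_j$ around $\ell$, whose parts in $\Omega$ lie in $Z_i$ and $Z_j$. On each cross-section, $\bar u_i$ and $\bar u_j$ are the means of $u$ over diameters of two concentric discs. The trace and Poincaré inequalities on these discs give
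$$
\int_\ell|\bar u_i-\bar u_j|\lesssim\frac1\varepsilon\int_{Z_i\cup Z_j}|\nabla u| .
$$
In both cases $r|\langle u\rangle_i-\langle u\rangle_j|\lesssim g_i+g_j$, and (b) follows from (3.1).

For (c), take $\ell\subset D_i\cap\partial\Omega$. In the thin case $\bar u_i=0$ on $\ell$. In the thick case, cut the cylinder of radius $\varepsilon_i$ into pieces of length comparable to $\varepsilon$. Since $\Omega$ is Lipschitz, $u$ vanishes on a fixed fraction of each piece. Hence $\int_\ell|\bar u_i|\lesssim g_i$, and we conclude in the same way. ∎

**Lemma 3.3.** *There is a Lipschitz function $c_r$ on $\mathbb R^3$, vanishing on $\partial\Omega$ and with $|c_r|\le M$, such that the quantities*
$$
G(r)=\int_{N_{2r}}\sup_{B(x,r)}|\nabla c_r|^2\,d\sigma(x),\qquad H(r)=\frac1{r^2}\int_{N_{2r}\setminus N_r}(u-c_r)^2\,d\sigma_u
$$
*satisfy*
$$
G(r)\lesssim Y(r)+rM^2,\qquad H(r)\lesssim Y(r)+M^2. \tag{3.2}
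$$
*Under (H3), $c_r$ can be chosen so that $G(r)+H(r)\lesssim Y(r)$.*

**Proof.** *Construction.* Choose a maximal $r$-separated set of nodes on $\Sigma$. There are $O(1/r)$ nodes, and the balls $B_p=B(p,3r)$ centred at them cover $N_{2r}$. Take functions $\varphi_q\ge0$ supported in $B(q,5r)$, with $|\nabla\varphi_q|\lesssim1/r$, whose sum is at most $1$ everywhere and equals $1$ on $\bigcup_pB(p,4r)$. Set $c_r=\sum_qc_q\varphi_q$, with the following nodal values.

1. If $\partial\Omega$ meets $B(q,13r)$, then $c_q=0$.
2. Otherwise, if a conductive fracture meets $B(q,13r)$, choose such an $F_j$ with the largest $\alpha_j$. Then $c_q$ is the mean of $\bar u_j$ over $F_j\cap B(q,14r)$.
3. In the remaining case, $c_q=0$.

On $B(p,4r)$, only the *neighbours* $q$ with $|q-p|\le9r$ contribute to $c_r$. Since the balls $B(p,C_1r)$ have bounded overlap, $\sum_pY_p\lesssim Y(r)$. It therefore suffices to estimate the contribution of each $B_p$.

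Let $\alpha^*$ be the largest $\alpha_i$ among the fractures meeting $B(p,4r)$. By (H1), (H2) and $\mu\le r^2$,
$$
\sigma(B_p)\lesssim r^3+\alpha^*r^2+\mu r(1+\alpha^*)\lesssim r^3+\alpha^*r^2. \tag{3.3}
$$

*Conductive fractures.* Let $F_i$ be conductive and meet $B(p,4r)$. Each neighbour $q$ then falls under rule 1, or under rule 2 with $\alpha_j\ge\alpha_i$. Lemma 3.2 gives
$$
\alpha_i(c_q-\langle u\rangle_i)^2\lesssim Y_p. \tag{3.4}
$$
If $\alpha^*\ge r$, (3.3) and (3.4) show that $B_p$ contributes $\lesssim Y_p$ to $G(r)$.

By (3.4) and Lemma 3.2(a), the fracture $F_i$ contributes $\lesssim Y_p$ to $H(r)$ in $B_p$. In the thick case this also uses that $N_{2r}\setminus N_r$ does not meet $Z$, and that for every fracture
$$
\frac{k_i}{r^2}\int_{S_i\cap B_p}(u-\bar u_i)^2\lesssim\frac{\varepsilon^2k_i}{r^2\lambda_i}\,e(B(p,4r))\lesssim Y_p. \tag{3.5}
$$

*Remaining terms.* The matrix and the non-conductive fractures have measure $\lesssim r^3$ in $B_p$. They contribute $\lesssim rM^2$ to $H(r)$ in each ball, hence $\lesssim M^2$ in total.

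If $\alpha^*<r$, then $B_p$ contributes $\lesssim rM^2$ to $G(r)$. If in addition $p$ is at distance at least $Cr$ from the vertices, (G3) shows that no conductive fracture is near $p$. All neighbouring values $c_q$ then vanish, and the contribution is zero. Only boundedly many nodes are closer to the vertices. This proves (3.2).

*The case (H3).* Call a ball of radius $\kappa r$ a *matrix ball* if its distance to $\Gamma$ is at least $\kappa r$, where $\kappa$ is a small constant. It need not lie in $\Omega$. We replace rule 3 by taking for $c_q$ the mean of $u$ over a matrix ball in $B(q,r)$. Such a ball exists because $\Gamma$ lies in $n$ planes. Only the remaining terms above have to be reconsidered.

Fix $p$, and let $\langle u\rangle_0$ be the mean of $u$ over a matrix ball in $B(p,r)$. We claim that every matrix ball $b\subset B(p,2C_0r)$ satisfies
$$
\frac1{r^2}\int_b(u-\langle u\rangle_0)^2\lesssim Y_p. \tag{3.6}
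$$
The weight in $Y_p$ is bounded below on $b$, so by Poincaré's inequality it suffices to compare the means over two matrix balls.

If $p$ lies on an isolated fracture, it lies on the edge of this convex polygon. The two balls can then be joined in $B(p,C_1r)$ by a chain of boundedly many overlapping matrix balls, going around the edge if necessary. This gives (3.6).

Otherwise, all fractures meeting $B(p,C_1r)$ satisfy $A\ge c_*$, and so $T_i\gtrsim1/\varepsilon$. By the Cauchy–Schwarz inequality, the total variation of $u$ on $B(p,C_1r)$ is $\lesssim r^{3/2}Y_p^{1/2}$. In the thin case this includes the jumps across $\Gamma$. The Poincaré inequality in $BV$ gives (3.6).

Next let $y\in F_i\cap B(p,C_0r)$ with $\rho(y)\gtrsim r$. By (G2), there is a cylinder $Q$ centred at $y$, of radius and height comparable to $r$, which meets only $F_i$ and on which $\rho\gtrsim r$. For small $\kappa$, both matrix halves of $Q$ contain a matrix ball. Apply the Poincaré and trace inequalities on these halves, together with (3.6). By (2.2), the matrix traces $u^\pm$ also satisfy $\alpha_i\int_{Q\cap F_i}(\bar u_i-u^\pm)^2d\tau\lesssim\mu^2e(Q)$. We obtain
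$$
\frac1{r^2}\int_{\text{matrix part of }Q}(u-\langle u\rangle_0)^2+\frac{\min(\alpha_i,r)}{r^2}\int_{Q\cap F_i}(\bar u_i-\langle u\rangle_0)^2\,d\tau\lesssim Y_p. \tag{3.7}
$$

It follows that $r(c_q-\langle u\rangle_0)^2\lesssim Y_p$ for every neighbour $q$. Under rule 1, use (3.6) with a matrix ball outside $\Omega$. Under rule 2, use (3.7) and Lemma 3.2(a). Under rule 3, use (3.6). Finally, $B_p\setminus N_r$ is covered by boundedly many matrix balls and cylinders $Q$. By (3.5)–(3.7), all the remaining terms are $\lesssim Y_p$. ∎

In general, a modification of $u$ at a single scale may cost as much as $M^2$ in energy. The next lemma reduces this cost by spreading it over many scales. From now on, $r_*=\mu^{1/2}$, and $\zeta$ is the continuous function equal to $1$ on $[0,1]$, affine on $[1,2]$ and zero on $[2,\infty)$.

**Lemma 3.4.** *There are $\tilde u$ in the same space as $u$, and a Lipschitz function $c$ vanishing on $\partial\Omega$, both bounded by $M$, such that $\tilde u=c$ in $N_{r_*}$ (for both components in the thin case) and*
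$$
J(\tilde u)\le J(u)+C\delta\mathcal N,\qquad \int_{N_{r_*}}\Theta^2\,d\sigma\lesssim\delta\mathcal N,\qquad\text{where }\Theta(x)=\sup_{B(x,r_*)}|\nabla c| .
$$

**Proof.** Consider scales $r_1>\dots>r_L$ in $[\mu^{1/2},\mu^{1/4}]$ with $r_{j+1}=r_j/2$, and weights $\theta_j>0$ with sum $1$. Put $\eta_j=\zeta(\rho/r_j)^2$ and $\chi=\sum_j\theta_j\eta_j$, and define
$$
\tilde u=(1-\chi)u+\sum_j\theta_j\eta_jc_{r_j},\qquad c=\sum_j\theta_jc_{r_j}.
$$
Then $\tilde u=c$ in $N_{r_L}$. The gradients $\nabla\eta_j$ are supported in the disjoint shells $N_{2r_j}\setminus N_{r_j}$. On the $j$th shell,
$$
\nabla\tilde u=(1-\chi)\nabla u+\sum_l\theta_l\eta_l\nabla c_{r_l}+\theta_j(c_{r_j}-u)\nabla\eta_j .
$$
There we also have $|\nabla\eta_j|^2\le4\eta_j/r_j^2$ and $\chi\ge\chi_j\eta_j$, where $\chi_j=\theta_1+\dots+\theta_j$. By convexity, any nonnegative quadratic form $q$ satisfies
$$
q(\nabla\tilde u)\le(1-\chi)q(\nabla u)+2\sum_l\theta_l\eta_l\,q(\nabla c_{r_l})+\frac{2\theta_j^2}{\chi}(c_{r_j}-u)^2q(\nabla\eta_j).
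$$
The same holds in $N_{r_L}$ without the last term, and it holds for tangential gradients. In the thin case, the differences $u^\pm-u_f$ are simply multiplied by $1-\chi$. Finally, $\tilde u-u$ is supported in a set of volume $\lesssim r_1^2$. Altogether,
$$
J(\tilde u)\le J(u)-\int\chi\,de+C\sum_j\theta_jG(r_j)+C\sum_j\frac{\theta_j^2}{\chi_j}H(r_j)+Cr_1\mathcal N. \tag{3.8}
$$
If $r_L=r_*$, we also have $\int_{N_{r_*}}\Theta^2d\sigma\le\sum_j\theta_jG(r_j)$.

*General case.* Take $r_L=r_*$ and $L$ as large as possible, so that $L\gtrsim|\log\mu|$. Choose $\theta_j=(2j-1)/L^2$. Then $\chi_j=j^2/L^2$, $\theta_j\le2/L$ and $\theta_j^2/\chi_j\le4/L^2$. Summing a geometric series at each point gives $\sum_jY(r_j)\lesssim E(u)\lesssim\mathcal N$. By (3.2),
$$
\sum_jG(r_j)\lesssim\mathcal N,\qquad\sum_jH(r_j)\lesssim L\mathcal N .
$$
Both sums in (3.8) are therefore $\lesssim\mathcal N/L$, as required.

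*Case (H3).* Take $L=1$ and $r_1=r$. Since $J(u)\le J(\tilde u)$, (3.8) and Lemma 3.3 give
$$
e(N_r)\lesssim Y(r)+\mu^{1/4}\mathcal N\qquad\text{for }\mu^{1/2}\le r\le\mu^{1/4}.
$$
Apply Lemma 3.1 to the image of $e$ under $\rho+\mu$, with $s_1=(C_1+1)r_*$ and $s_2=\mu^{1/4}$. It yields $Y(r_*)\lesssim\mu^\gamma\mathcal N$. The choice $L=1$, $r_1=r_*$ now proves the lemma. ∎

### 3.2 Transfer across the Fracture Planes

**Lemma 3.5.** *There are $w\in V^0$ and $\hat w\in H_0^1(\Omega)$ such that*
$$
J_1(w)\le J(u)+C\delta\mathcal N,\qquad J^\varepsilon(\hat w)\le J(u)+C\delta\mathcal N,\qquad\|\nabla\hat w-\mathcal Gw\|_A^2\lesssim\delta\mathcal N .
$$
*In the thick case, moreover, $w^++w^-=2w_f$ on $\Gamma$.*

**Proof.** Take $\tilde u$, $c$, $\Theta$ from Lemma 3.4, and note that $E(\tilde u)\lesssim\mathcal N$. Let $\mu^{7/8}\le t\le\mu^{3/4}$, and let $\omega_t$ be a standard nonnegative mollifier in the variable $y$, supported in the disc of radius $t$.

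*Construction.* By (G2), the layers $\{y\in F_i:\rho(y)>r_*/5\}\times(-2t,2t)$ are disjoint, lie in $\Omega$, and avoid $Z$ and the other thick fractures. On each of them we define functions $\tilde u^\pm$, $\tilde u^0$ of $y$.

- In the thin case, $\tilde u^\pm$ are the traces of $\tilde u_m$, and $\tilde u^0=\tilde u_f$.
- In the thick case, $\tilde u^\pm=\tilde u(\cdot,\pm\varepsilon_i)$ and $\tilde u^0=\frac12(\tilde u^++\tilde u^-)$.

Where $\rho(y)\geq r_*/4$, set $b^\pm=\omega_t*\tilde u^\pm$ and $b^0=\omega_t*\tilde u^0$. For $0<\pm z<2t$, define
$$
W=\zeta\Big(\frac{|z|}t\Big)b^\pm+\Big(1-\zeta\Big(\frac{|z|}t\Big)\Big)\tilde u,\qquad
\hat W=\begin{cases}W&\text{if }|z|\ge\varepsilon_i,\\ b^0+\dfrac{|z|}{\varepsilon_i}(b^\pm-b^0)&\text{if }|z|<\varepsilon_i.\end{cases}
$$
The cutoff $\psi(y)=1-\zeta(4\rho(y)/r_*)$ vanishes for $\rho(y)\le r_*/4$ and equals $1$ on $F_i'=\{y\in F_i:\rho(y)\ge r_*/2\}$. In the layers, put
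$$
w_m=\psi W+(1-\psi)c,\qquad w_f=\psi b^0+(1-\psi)c(\cdot,0),\qquad\hat w=\psi\hat W+(1-\psi)c .
$$
Outside the layers, put $w_m=\hat w=\tilde u$ and $w_f=c$. The definitions match, because $\tilde u=c$ in the part of the layers where $\psi<1$. Hence $w\in V^0$ and $\hat w\in H^1_0(\Omega)$. In the thick case, $w^++w^-=2w_f$.

We estimate the energies in three regions: the cores $P_i=F_i'\times(-2t,2t)$, the set $N'=N_{3r_*/4}\setminus\bigcup_iP_i$, and the rest of $\Omega$. The rest contains no fracture, and there $w_m=\hat w=\tilde u$.

*The set $N'$.* Here all functions are built from the values of $c$ within a distance $O(t)$. Since $t\ll r_*$,
$$
|\nabla w_m|+|\nabla\hat w|+|\nabla_\tau w_f|+\varepsilon^{-1}|w^\pm-w_f|\lesssim\Theta .
$$
By (2.2) and Lemma 3.4, $N'$ contributes $\lesssim\delta\mathcal N$ to each of $E_1(w)$, $E^\varepsilon(\hat w)$ and $\|\nabla\hat w-\mathcal Gw\|_A^2$.

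*Fracture energy in the cores.* Let $\bar u$ be the mean of $\tilde u$ across the slab in the thick case, and $\tilde u_f$ in the thin case. All norms below are $L^2$ norms over $F_i'$ or over its $t$-neighbourhood. By (2.2), and by integration in $z$ in the thick case,
$$
\alpha_i\big(\|\tilde u^\pm-\tilde u^0\|^2+\|\tilde u^0-\bar u\|^2\big)\lesssim\mu^2\mathcal N .
$$
Consequently,
$$
\alpha_i\big(\|\nabla_\tau(b^\pm-b^0)\|^2+\|\nabla_\tau(b^0-\omega_t*\bar u)\|^2\big)\lesssim(\mu/t)^2\mathcal N. \tag{3.9}
$$
By Jensen's inequality, the tangential energy of $\omega_t*\bar u$ on $F'_i$ is at most the tangential energy of $\tilde u$ in the fracture. In the thin case, the same holds for the exchange energy $T_i\sum_\pm\|b^\pm-b^0\|^2$. In the thick case this exchange energy equals $\frac12T_i\|b^+-b^-\|^2$, which is at most $\int_{S_i}\lambda_i|\partial_z\tilde u|^2$.

Thus the fracture energy of $w$ on $F_i'$ exceeds that of $\tilde u$ in the $i$th fracture by at most $C(\mu/t)\mathcal N$. In $S_i\cap P_i$ we have
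$$
\nabla\hat w-\mathcal Gw=\frac{|z|}{\varepsilon_i}\big(\nabla_\tau(b^\pm-b^0),\,0\big).
$$
By (3.9), the same bound holds for the energy of $\hat w$ in the slab. Since $\hat w=w_m$ in $\Omega_\varepsilon$ and $\mu/t\lesssim\delta$, we have also proved the third inequality of the lemma.

*Matrix energy in the cores.* Let $\nu$ be the image under $|z|$ of the matrix energy of $\tilde u$ in $\bigcup_iF_i'\times(-2\mu^{3/4},2\mu^{3/4})$, and let
$$
X(t)=\int_{[0,2t)}(s/t)^{1/2}\,d\nu(s)+\delta\mathcal N .
$$
The last term accounts for the points within distance $t$ of $F_i'$ but outside it, over which $\tilde u=c$.

For $t<z<2t$, set $d(z)=\tilde u^+-\tilde u(\cdot,z)$. Integrating $\partial_z\tilde u$ and using the Cauchy–Schwarz inequality with the weight $(s/t)^{1/2}$ gives $\|d(z)\|^2\lesssim tX(t)$. Since $b^+=\omega_t*d(z)+\omega_t*\tilde u(\cdot,z)$,
$$
\|\nabla_\tau b^+\|+t^{-1}\|b^+-\tilde u(\cdot,z)\|\lesssim t^{-1}\|d(z)\|+\|\nabla_y\tilde u(\cdot,z)\| .
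$$
Square and integrate over $z\in(t,2t)$, and argue likewise for $z<0$. This shows that the energy of $W$ in $P_i\setminus F_i$ is $\lesssim X(t)$.

*Choice of $t$.* The source term changes by $\lesssim t^{1/2}\mathcal N$. The matrix energy of $\tilde u$ in the cores, which is $\nu([0,2t))$, has been replaced by a quantity $\lesssim X(t)$. Adding the three regions gives
$$
\max\big(J_1(w),J^\varepsilon(\hat w)\big)\le J(u)-\nu([0,2t))+CX(t). \tag{3.10}
$$
One of $w$, $\hat w$ is a competitor for $u$, so the left side is at least $J(u)$. Hence $\nu([0,t))\lesssim X(t)$ for all $t\in[\mu^{7/8},\mu^{3/4}]$. Lemma 3.1 gives $\nu([0,2\mu^{7/8}))\lesssim\delta\mathcal N$, after decreasing $\gamma$ if necessary. For $t=\mu^{7/8}$ we thus have $X(t)\lesssim\delta\mathcal N$, and (3.10) concludes the proof. ∎

### 3.3 Error Estimate

**Theorem 3.1 (Error Estimate).** *Assume (G), (H1) and (H2). There are $\mu_0,C>0$, independent of the fracture permeabilities, such that for all $0<\varepsilon\le\mu\le\mu_0$, all $\xi\in[\frac12,1]$ and all $f\in L^2(\Omega)$ vanishing on $\Gamma_\varepsilon$,*
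$$
\|\nabla u^\varepsilon-\mathcal Gu_\xi\|_A^2+\Big|\int_\Omega f\,(u^\varepsilon-u_{\xi,m})\Big|\le C\delta\,\big(M^2+M\|f\|_{L^2(\Omega)}\big),
$$
*with $\delta=1/|\log\mu|$. Under (H3), the estimate holds with $\delta=\mu^\gamma$, for some $\gamma>0$ independent of the fracture permeabilities.*

**Proof.** Let $w,\hat w$ be given by Lemma 3.5 in the thin case. Let $w'\in V^0$ be given by the same lemma in the thick case, so that $J_\xi(w')=J_1(w')$. Then
$$
\begin{aligned}
J_1(u_1)\le J_1(u_\xi)\le J_\xi(u_\xi)\le J_\xi(w')&\le J^\varepsilon(u^\varepsilon)+C\delta\mathcal N\\
&\le J^\varepsilon(\hat w)+C\delta\mathcal N\le J_1(u_1)+2C\delta\mathcal N .
\end{aligned}
$$
All the values of the functionals in this chain therefore agree up to $O(\delta\mathcal N)$. By (2.1), this bounds $\int f(u^\varepsilon-u_{\xi,m})$. Together with $J_1(w)\le J_1(u_1)+C\delta\mathcal N$, it also gives
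$$
E^\varepsilon(u^\varepsilon-\hat w)+E_1(w-u_1)+E_1(u_\xi-u_1)\lesssim\delta\mathcal N .
$$
It remains to write
$$
\nabla u^\varepsilon-\mathcal Gu_\xi=\nabla(u^\varepsilon-\hat w)+(\nabla\hat w-\mathcal Gw)+\mathcal G(w-u_\xi),
$$
and to use Lemma 3.5 and $\|\mathcal Gv\|_A^2\le E_1(v)$. ∎

**Corollary 3.1.** *If (H4) also holds, then $M\le C\|f\|_{L^2(\Omega)}$ and*
$$
\|u^\varepsilon-u_{\xi,m}\|_{L^2(\Omega_\varepsilon)}\le C\delta\,\|f\|_{L^2(\Omega)},\qquad\|\nabla u^\varepsilon-\mathcal Gu_\xi\|_A\le C\delta^{1/2}\|f\|_{L^2(\Omega)} .
$$

**Proof.** We first prove, for both $E=E^\varepsilon$ and $E=E_1$, the uniform Sobolev inequality
$$
\|v\|_{L^6(\Omega_\varepsilon)}^2\lesssim E(v). \tag{3.11}
$$
Let $D(x)=\min_i\operatorname{dist}(x,F_i)/a_i$, so that $\Omega_\varepsilon=\Omega\cap\{D\ge\varepsilon\}$. Suppose that $0<D(x)<d_0$, with $d_0$ a small constant. By Hoffman's bound, the fractures with $\operatorname{dist}(x,F_i)\le2a_iD(x)$ have a common point $x'$ with $|x-x'|\lesssim D(x)$. The distance to each of them is convex and vanishes at $x'$. Hence
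$$
D\big(x+s(x-x')\big)\ge(1+s)D(x)\qquad\text{for }0\le s\le s_0,
$$
where $s_0$ is a constant small enough that the other fractures do not interfere.

Iterating, we join $x$ to $\{D\ge d_0\}$ by a path along which $D$ grows at least linearly in arclength. If $x\in\Omega_\varepsilon$, this path is the axis of a twisted cone of fixed opening contained in $\{D\ge\varepsilon\}$. Chaining Poincaré inequalities along it, as for John domains, gives
$$
|v(x)|\lesssim\int_{\Omega_\varepsilon}\frac{|\nabla v(x'')|}{|x-x''|^2}\,dx''+\|v\|_{L^2(\{D>d_0/2\})}\qquad\text{for a.e. }x\in\Omega_\varepsilon .
$$
The first term is controlled in $L^6$ by the Hardy–Littlewood–Sobolev inequality. For the second, cover $\overline\Omega\cap\{D\geq d_0/2\}$ by finitely many balls away from $\Gamma$. By (H4), each is joined to the exterior of $\Omega$ by a fixed chain of balls and cylinders which crosses only slabs with $T_i\ge T_*$. Across such a slab, the difference of the two matrix traces has squared $L^2$ norm $\lesssim E(v)/T_*$. The Poincaré and trace inequalities along the chain give (3.11).

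Let $u$ be $u^\varepsilon$ or $u_1$, and let $h>0$. Testing the equation with $(u-h)_+$ gives
$$
E((u-h)_+)\le\int_{\Omega_\varepsilon}f\,(u-h)_+ .
$$
With (3.11), Stampacchia's iteration [16] yields $u\le C\|f\|_{L^2}$ in $\Omega_\varepsilon$. For $h$ equal to this bound the right side vanishes, so $u\le h$ everywhere, including in the fractures. The same applies to $-u$. Thus $M\lesssim\|f\|_{L^2}$, and the velocity estimate follows from Theorem 3.1.

Finally, $f\mapsto(u^\varepsilon-u_{\xi,m})|_{\Omega_\varepsilon}$ is a bounded symmetric operator on $L^2(\Omega_\varepsilon)$. By Theorem 3.1, its quadratic form is bounded in absolute value by $C\delta\|f\|^2_{L^2}$. Its norm is therefore at most $C\delta$. ∎

**Remark 3.1.** For $\xi>\frac12$, adding the discretization error estimate of [2] to Corollary 3.1 bounds the distance between any of its gradient schemes and the true pressure $u^\varepsilon$. The constant in the discretization part is that of [2], and depends on the fracture parameters.

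## 4 Optimality of the Error Estimate

### 4.1 A Barrier Crossed by a Fracture

Let $\Omega=(-1,1)^3$, $\Lambda_m=\mathrm{Id}$, and $F_j=\overline\Omega\cap\{x_j=0\}$ for $j=1,2$. We take $a_1=1$ and $a_2=a$. The barrier $F_1$ has the isotropic permeability $\varepsilon^3$, and $F_2$ has the isotropic permeability $k\geq\varepsilon^3$.

These values are kept in $Z$, except in the crossing $F_1^\varepsilon\cap F_2^\varepsilon$. There the permeability $k_J$ is either $k$ (*open* crossing) or $\varepsilon^3$ (*sealed* crossing). Conditions (G), (H1) and (H4) hold. Condition (H2) holds with $\mu=\varepsilon$ for the open crossing, and with any $\mu\ge\max(\varepsilon,\varepsilon k)$ for the sealed one.

We fix a nonzero $f\in C_c^\infty(\Omega\setminus\Gamma)$ which is odd in $x_1$, even in $x_2$, and nonnegative for $x_1>0$.

### 4.2 Lower Bounds

**Proposition 4.1.** *There are $c_0,a_0,\mu_1>0$ such that the following hold for $0<\varepsilon\le\mu\le\mu_1$ and all $\xi\in[\frac12,1]$.*

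*(i) For $a=a_0$, $k=1/|\log\varepsilon|$ and the open crossing,*
$$\|u^\varepsilon-u_{\xi,m}\|_{L^2(\Omega_\varepsilon)}\ge c_0/|\log\varepsilon| .$$

*(ii) For $a=1$, $k=\mu/\varepsilon$ and the sealed crossing,*
$$\|u^\varepsilon-u_{\xi,m}\|_{L^2(\Omega_\varepsilon)}\ge c_0/|\log\mu| .$$

*(iii) For $a=k=1$, the solutions $u^\varepsilon$ for the open and the sealed crossing differ by at least $c_0/|\log\varepsilon|$ in $L^2(\Omega_\varepsilon)$.*

**Proof.** Constants in this proof are independent of $a$. Let $U\in H_0^1(\Omega)$ solve $-\Delta U=|f|$. It is positive in $\Omega$, even in $x_1$ and $x_2$, and smooth on $\overline\Omega$ by reflection. Put
$$
I_0=\int|\nabla U|^2=\int|f|U,\qquad I^\varepsilon=\int fu^\varepsilon,\qquad I_\xi=\int fu_{\xi,m}.
$$
Since $f$ is fixed, it suffices to bound the differences of these numbers from below. We shall use the inequality
$$
\frac1\ell\int_Sg^2\lesssim|\log\ell|\int_R|\nabla g|^2. \tag{4.1}
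$$
Here $R$ is a rectangle with sides of order one, $g\in H^1(R)$ vanishes on one side, and $S$ is a boundary segment of length $\ell\le\frac12$ starting at a corner. It follows from the trace inequality at scale $\ell$ and from telescoping the means of $g$ over dyadic annuli.

*Lower bound on $I^\varepsilon$.* By (2.1), $I^\varepsilon\ge-J^\varepsilon(v)$ for every $v$. Taking $v=U\max(-1,\min(1,x_1/\varepsilon))$ gives
$$
I^\varepsilon\ge I_0-C(\varepsilon k+\varepsilon^2+ak_J). \tag{4.2}
$$

*Upper bound on $I_\xi$.* We have $I_\xi\le I_1$ because $E_1\le E_\xi$. By uniqueness, $u=u_1$ is odd in $x_1$. Thus $u_f=0$ on $F_1$, and hence on $F_1\cap F_2$.

Let $V=U\operatorname{sign}x_1$. Its normal derivative vanishes on both fractures, so $\int fu_m=\int\nabla V\cdot\nabla u_m$. Therefore $I_1=I_0-\mathcal D$, where $\mathcal D$ is the sum of $\|\nabla(u_m-V)\|^2_{L^2}$ and the fracture energy of $u$.

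For $a\varepsilon\le\ell\le\frac12$, let $S=(0,\ell)\times\{0\}\times(-1,1)\subset F_2$. Since $u_f$ vanishes at $x_1=0$,
$$
\frac1\ell\int_S(u^+)^2\lesssim\frac1\ell\int_S(u^+-u_f)^2+\ell\int_S|\partial_1u_f|^2\lesssim\frac{\ell}{a\varepsilon k}\,\mathcal D .
$$
Applying (4.1) for each $x_3$ gives $\ell^{-1}\int_S(u^+-U)^2\lesssim|\log\ell|\,\mathcal D$. As $\ell^{-1}\int_SU^2\gtrsim1$, there is $c_1>0$ with
$$
I_\xi\le I_0-\frac{c_1}{|\log\ell|+\ell/(a\varepsilon k)}. \tag{4.3}
$$

For (i), take $\ell=a\varepsilon$ and $\varepsilon\le a$. Then (4.2) and (4.3) give
$$
I^\varepsilon-I_\xi\ge\frac{c_1/3-Ca}{|\log\varepsilon|}-C\varepsilon ,
$$
and it suffices to fix $a=a_0$ small. For (ii), take $\ell=\mu$, which gives
$$
I^\varepsilon-I_\xi\ge \frac{c_1}{1+|\log\mu|}-C\mu .
$$

For (iii), the sealed crossing satisfies $I^\varepsilon\ge I_0-C\varepsilon$ by (4.2). For the open crossing, $u=u^\varepsilon$ is odd in $x_1$, and it is bounded by Corollary 3.1. Let $\Omega'=\Omega\cap\{x_1>\varepsilon\}$. Since $\partial_1U=O(\varepsilon)$ on $\{x_1=\varepsilon\}$,
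$$
\int_{\Omega'}fu=\int_{\Omega'}\nabla U\cdot\nabla u+O(\varepsilon).
$$
Now $A=\mathrm{Id}$ in $\Omega'$ and in the crossing. Hence $I^\varepsilon=-J^\varepsilon(u)\le I_0-2\mathcal D'+C\varepsilon$, where
$$
\mathcal D'=\int_{\Omega'}|\nabla(u-U)|^2+\int_{F_1^\varepsilon\cap F_2^\varepsilon\cap\{x_1>0\}}|\nabla u|^2 .
$$
Let $S=\{\varepsilon\}\times(0,\varepsilon)\times(-1,1)$. Because $u=0$ at $x_1=0$, we have $\varepsilon^{-1}\int_Su^2\le\mathcal D'$. By (4.1), we have $\varepsilon^{-1}\int_S(u-U)^2\lesssim|\log\varepsilon|\,\mathcal D'$. Thus $\mathcal D'\gtrsim1/|\log\varepsilon|$, which proves (iii). ∎

Statement (i) shows that the pressure estimate of Corollary 3.1 is sharp even when the intersection takes the larger permeability. Statement (ii) shows that its dependence on $\mu$ is sharp. In particular, the reduced model need not converge as $\varepsilon\to0$ if $\mu$ stays fixed. In (iii), the two media differ only inside the crossing, and both are admissible with $\mu=\varepsilon$. Any reduced model that ignores the permeability there has an error of at least $c_0/(2|\log\varepsilon|)$ for one of them.

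## 5 Conclusion

We have shown that the hybrid dimensional model with a continuous fracture pressure approximates the Darcy flow in three-dimensional networks uniformly in the fracture permeabilities. This holds for all $\xi\in[\frac12,1]$, including the value $\frac12$ left out in [2]. Under (H1), (H2) and (H4), the worst case pressure error is exactly of order $1/|\log\mu|$, where $\mu$ is the effective width. The slow rate can occur only when a barrier meets another fracture or the boundary. Otherwise the rate is algebraic.

The analysis is restricted to planar convex fractures without isolated contact points, with constant width and permeability on each fracture, and to homogeneous Dirichlet conditions. The exponent $\gamma$ is not explicit. By Proposition 4.1, a model with a better uniform rate must use information from inside the intersections. We have not constructed such a model.
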